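# The exact depth–rate law for ReLU networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Voigtlaender showed that ReLU networks of fixed depth approximate smooth and piecewise smooth functions at the optimal rate, and that the depth must grow with the smoothness. We determine the approximation exponent as a function of the depth, and hence exactly how many layers are needed. With $L$ hidden layers, and up to logarithmic factors, the error on $C^\beta([0,1]^d)$ is $W^{-\min(\beta/d,\,2\lceil L/2\rceil)}$ for $W$ nonzero weights. For $N$ neurons and $L\ge2$ it is $N^{-\min(2\beta/d,\,2L)}$. Functions that jump along $C^\beta$ hypersurfaces obey a third law: in the plane, the squared $L^2$ error is $W^{-\min(\beta,L)}$ for $L\ge2$. In particular, one hidden layer attains the rate $W^{-\beta/d}$ up to smoothness $2d$, whereas this rate was expected to end at $(d+3)/2$.

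## 1. Introduction

### 1.1 Setting

Let $Q=[0,1]^d$ and fix $B>0$. Let $\mathcal F^\beta_d$ be the ball of radius $B$ in $C^\beta(Q)$. As in [PV], the derivatives of order $\lceil\beta\rceil-1$ are Hölder continuous with exponent $\beta-\lceil\beta\rceil+1$.

For $d\ge2$ put $n=d-1$. A *horizon set* is, up to a permutation of coordinates, a set
$$\{(x,y)\in[0,1]^n\times[0,1]:\ y\ge\tfrac12+\gamma(x)\},\qquad \gamma\in\mathcal F_n^\beta .$$
Fix a partition of $Q$ into congruent dyadic cubes. The class $\mathcal E^\beta_d$ consists of the functions $g\mathbf 1_K$, where $K$ agrees with a horizon set on each cube, $g\in\mathcal F_d^{\beta'}$, and $\beta'=d\beta/(2n)$. After a translation, it contains the class of piecewise smooth functions in [PV]. Our lower bounds use only horizon sets and constant $g$, so Theorem 3 holds for both classes.

The *depth* $L$ is the number of hidden layers, one less than the number of layers in [PV]. For a class $\mathcal C$ put
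$$E^{\rm wt}_L(\mathcal C,W)_p=\sup_{f\in\mathcal C}\ \inf_\Phi\|f-\Phi\|_{L^p(Q)},$$
where $\Phi$ ranges over ReLU networks of depth at most $L$ with at most $W$ nonzero weights and biases. Define $E_L^{\rm neu}(\mathcal C,N)_p$ in the same way for networks with at most $N$ hidden neurons. Weights are arbitrary real numbers. The symbol $\approx$ means equality up to constants and powers of the logarithm.

### 1.2 Results

**Theorem 1 (smooth functions, weights).** For all $d,L\ge1$, $\beta>0$ and $1\le p\le\infty$,
$$E_L^{\rm wt}(\mathcal F_d^\beta,W)_p\approx W^{-\min(\beta/d,\ 2\lceil L/2\rceil)}.$$
The upper bound is attained with weights of size $W^{O(1)}$. It has no logarithmic factor if $p<\infty$ and $\beta/d\ne2\lceil L/2\rceil$.

**Theorem 2 (smooth functions, neurons).** For all $d\ge1$, $L\ge2$, $\beta>0$ and $1\le p<\infty$,
$$E_L^{\rm neu}(\mathcal F_d^\beta,N)_p\approx N^{-\min(2\beta/d,\ 2L)}.$$

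For $L=1$ the numbers of neurons and weights are comparable, so Theorem 1 applies.

**Theorem 3 (piecewise smooth functions).** Put
$$a_L=\begin{cases}L,&L\text{ even},\\ L-1+\frac1{d-1},&L\text{ odd}.\end{cases}$$
For all $d,L\ge2$ and $\beta>0$,
$$E_L^{\rm wt}(\mathcal E_d^\beta,W)_2\approx W^{-\frac12\min\left(\frac{\beta}{d-1},\ a_L\right)}.$$
The lower bound also holds for $L=1$. For even $L>\beta/(d-1)$ the upper bound has no logarithmic factor.

Thus, at a fixed number of weights, every second layer leaves the saturation exponent for smooth functions unchanged. For classifiers, every layer increases it. The theorems give the least depth at which the optimal fixed-depth exponent is attained:

| Class | Optimal rate | Least number of hidden layers |
|---|---|---|
| $\mathcal F^\beta_d$ | $W^{-\beta/d}$ | $2\lceil\beta/(2d)\rceil-1$ |
| $\mathcal F^\beta_d$ | $N^{-2\beta/d}$ | $\max(2,\lceil\beta/d\rceil)$ |
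| $\mathcal E^\beta_d$, $\beta>1$ | $W^{-\beta/(2(d-1))}$ | $\min\{L:\beta\le(d-1)a_L\}$, which is $\lceil\beta\rceil$ for $d=2$ |

The proof of Theorem 1 also covers Sobolev classes and powers of the ReLU.

**Corollary 4.** Let $r\ge1$ be an integer, $s>0$ and $2\le p\le\infty$. The worst-case $L^p$ error of approximating the unit ball of $W^{s,p}(Q)$ by sums $\sum_{i\le N}c_i(w_i\cdot x+b_i)_+^r$ is $\approx N^{-\min(s/d,\ r+1)}$.

### 1.3 Previous results

*Weights.* Petersen and Voigtlaender [PV] attain the exponents $\beta/d$ and $\beta/(2(d-1))$ with $O((1+\beta/d)\log(2+\beta))$ layers. For smooth functions their bound is $(2+\lceil\log_2\beta\rceil)(11+\beta/d)$, which is still in use [KP]. Their lower bounds are $\beta/(2d)$ and $\beta/(4(d-1))$ layers, respectively.

*One hidden layer.* The rate $N^{-\beta/d}$ was known for $\beta\le(d+3)/2$, and for $\mathrm{ReLU}^r$ up to smoothness $(d+2r+1)/2$ [Pe, YZ, MSX]. For larger $\beta$, the results of [SX] give every exponent below $\min(\beta/(d+1),2)$ in $L^2$. Mao, Siegel and Xu [MSX] pose the range beyond $(d+2r+1)/2$ as an open problem and expect rates "significantly worse" than $N^{-s/d}$ there. Corollary 4 shows that this rate persists up to $s=(r+1)d$.

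*Neurons.* The rate $N^{-2\beta/d}$ was known with two hidden layers for $d=1$, $\beta\le2$, and with three for $\beta\le1$ [SYZ]. For higher smoothness it was known at depth of order $\beta^2$ [LSYZ]. Nagler [Na] obtains even the sharp logarithmic factor at sufficiently large constant depth.

*Lower bounds.* The lower bounds in Theorems 1 and 2 are essentially known. They follow from VC-dimension estimates [BHLM, Si] and from counting linear pieces [Ya, SS, PV, GKNV, LWWZ]. The count $W^{\lceil L/2\rceil}$ is from [GKNV]. We include short proofs because Theorem 3 needs the same tools.

The new results are the matching upper bounds in all three theorems, outside the cases just listed, and the sharp depth-dependent lower bound in Theorem 3.

### 1.4 Conventions

Implicit constants may depend on $d,\beta,B,L,p$ and the fixed partition.

We view a network as a directed acyclic graph of *units*, each with a level in $\{1,\dots,L\}$. A *level-$\ell$ function* is an affine combination of the inputs and of units of level at most $\ell$. A unit of level $\ell$ computes $z_+$, where its pre-activation $z$ is a level-$(\ell-1)$ function. The output is a level-$L$ function. The *size* is the number of units plus the number of edges.

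Values can be copied from layer to layer. Hence this model agrees with the layered one up to constant factors, both in size and in number of neurons.

A level-$\ell$ function $z$ can be *stored* at level $\ell+1$ as $z_+-(-z)_+$. Each later use of it then costs only two edges.

## 2. Lower bounds

### 2.1 Capacity

**Proposition 2.1.** At every fixed depth,
$$E^{\rm wt}_L(\mathcal F^\beta_d,W)_1\gtrsim(W\log W)^{-\beta/d},\qquad E^{\rm neu}_L(\mathcal F^\beta_d,N)_1\gtrsim(N^2\log N)^{-\beta/d},$$
$$E^{\rm wt}_L(\mathcal E^\beta_d,W)_2^2\gtrsim(W\log W)^{-\beta/n}.$$

*Proof.* A ReLU architecture of fixed depth with $U$ parameters has VC-dimension $O(U\log U)$ [BHLM]. Take $U=W$ or $U=N^2$. Our networks belong to at most $e^V$ architectures of VC-dimension at most $V$, for some $V\asymp U\log U$.

By Sauer's lemma, on any $M\ge CV$ points the thresholded networks realize at most $e^{M/16}$ sign patterns. By Hoeffding's inequality, with probability at least $1/2$, a uniformly random $\sigma\in\{\pm1\}^M$ differs from every one of these patterns in at least $M/4$ places.

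Take such an $M=m^d\asymp V$. Let $\varphi$ be a smooth bump supported inside $Q$ and equal to $1$ on a subcube $Z$. With $c$ ranging over the lower corners of the cells of side $1/m$, and with $b>0$ small,
$$f_\sigma(x)=bm^{-\beta}\sum_c\sigma_c\,\varphi(m(x-c))\in\mathcal F_d^\beta .$$
For each $z\in Z$, apply the preceding paragraph to the points $c+z/m$. Each wrong sign causes an error of at least $bm^{-\beta}$. Integrating over $z$ gives $\mathbb E_\sigma\inf_\Phi\|f_\sigma-\Phi\|_1\gtrsim m^{-\beta}$.

For the last bound, define $f_\sigma$ in dimension $n$ with $m^n\asymp V$, and use the target $B\mathbf 1[y\ge\frac12+f_\sigma(x)]$. Threshold the network at $B/2$ and use the points $(c+z/m,\frac12+s)$ with $|s|<bm^{-\beta}$. Each wrong sign costs at least $B^2/4$ in squared error. Integrating over $z$ and $s$ gives a squared error $\gtrsim m^{-\beta}$. ∎

### 2.2 Saturation

**Lemma 2.2.** Consider a network with at most $W$ weights and at most $N$ neurons, and let $0\le\ell\le L$. Let $\Lambda:[0,1]^{d'}\to\mathbb R^d$ be a polynomial map of degree at most $2$, with $d'\le d$. There is a partition of $[0,1]^{d'}$ into cubes of side $2h$, where
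$$h\asymp1/\min(W^{\lceil\ell/2\rceil},N^\ell),$$
with the following property. For at least half of the centres $c$, all units of level at most $\ell$ are affine on the convex hull of $\Lambda(c)$ and the points $\Lambda(c\pm he_i)$.

*Proof.* The *pattern* at a point is the vector of signs, in $\{-,0,+\}$, of the pre-activations of level at most $\ell$. By induction on the level, the set of points with a given pattern is convex, and all these units are affine on it.

Restrict the network to a polynomial curve of degree at most $2$. For each unit $v$, define a finite set $X_v$ of parameter values as follows. Take the union of the sets $X_u$ over units $u$ with an edge to $v$. On each complementary interval the pre-activation of $v$ is a polynomial of degree at most $2$. Add its zeros, unless it vanishes identically there. Then
$$|X_v|\le2+3\sum_{u\to v}|X_u|.$$
Hence $|X_v|$ is at most $3^\ell$ times the number of directed paths of units ending at $v$, including the trivial path.

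There are at most $N^j$ paths with $j$ units. There are also $O(W^{\lceil j/2\rceil})$, because a path is determined by every other edge, together with its last unit when $j$ is odd. So the pattern along the curve is locally constant off at most $P$ points, for an integer $P\asymp\min(W^{\lceil\ell/2\rceil},N^\ell)$.

Put $1/(2h)=4d'P$. Apply this bound to the image of the line through the centres of an axis-parallel row of cubes. At most $2P$ of the $4d'P$ segments $[c-he_i,c+he_i]$ in that row contain an exceptional point. Summing over the $d'$ directions, at least half of the cubes have one pattern at all the listed points. ∎

Take $\Lambda=\mathrm{id}$, $\ell=L$ and $f=b|x|^2$ with $b$ small. The $L^1$ distance from $f$ to the affine functions on a cross-polytope of radius $h$ is a positive constant times $h^{d+2}$. There are $\gtrsim h^{-d}$ good cubes, so $\|f-\Phi\|_1\gtrsim h^2$. Together with Proposition 2.1, **this proves the lower bounds in Theorems 1 and 2.**

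For odd depths in Theorem 3 we need a lower bound for ridge functions, that is, functions of one linear form. Global bounds for radial targets are known [KLM]. Here we need a local one.

**Lemma 2.3.** Let $\Delta$ be a neighbourhood of $0$ in $\mathbb R^n\times\mathbb R$ and let $\chi(v,u)=\mathbf 1[u\ge|v|^2]$. Every sum $S$ of $N$ continuous ridge functions satisfies
$$\|\chi-S\|^2_{L^2(\Delta)}\gtrsim_\Delta N^{-1/n}.$$

*Proof.* The maps $(v,u)\mapsto(\rho v,\rho^2u)$ preserve $\chi$ and the class of ridge sums. We may therefore assume that $\Delta$ contains a ball about $0$ of any fixed radius.

Let $\mathbb B$ be the unit ball of $\mathbb R^d$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb B)$. Let $\mathcal R\subset L^2(\mathbb B)$ be the closed span of all continuous ridge functions in the $N$ directions of $S$. Let $\Pi$ be the orthogonal projection onto $\mathcal R^\perp$.

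*Step 1: reduction to oscillating functions.* For $\lambda\ge1$ put $\chi_\lambda(v,u)=\chi(v,u)-\chi(v,u-1/\lambda)$. All translates of $S$ lie in $\mathcal R$. Hence, for any fixed $C_0$,
$$I:=\int_{[-1,1]^n}\int_{-C_0}^{C_0}\big\|\Pi\,\chi_\lambda((a,s)+\cdot)\big\|^2\,ds\,da\lesssim\|\chi-S\|^2_{L^2(\Delta)}.$$
Choose $C_0$ so large that the integrand vanishes for $|s|>C_0$. For $\zeta=(\omega,\tau)$ define
$$e_\zeta(v,u)=\exp\big(i\omega\cdot v+i\tau(u-|v|^2)\big).$$
The Fourier transform in $s$ of $\chi_\lambda(a+v,s+u)$ is
$$e^{-i\tau|a|^2}\,e_{(-2\tau a,\tau)}(v,u)\int_0^{1/\lambda}e^{-i\tau s}\,ds.$$
The last integral has modulus $\gtrsim1/\lambda$ for $\tau\in[\lambda,2\lambda]$. Plancherel's theorem and the substitution $\omega=-2\tau a$ give
$$I\gtrsim\lambda^{-n-2}\int_\Omega\|\Pi e_\zeta\|^2\,d\zeta,\qquad\Omega=[-\lambda,\lambda]^n\times[\lambda,2\lambda].\tag{2.1}$$

*Step 2: a dimension bound.* Let $\mathcal P_D$ be the space of polynomials of degree at most $D$. For a unit vector $\theta$, the average of an element of $\mathcal P_D$ over the slice $\mathbb B\cap\{\theta\cdot z=t\}$ is a polynomial in $t$ of degree at most $D$. Indeed, the slice is a ball of radius $\sqrt{1-t^2}$, and odd monomials in its coordinates average to zero. (This classical fact also underlies [Pe].)

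If these averages vanish for all $N$ directions, the polynomial is orthogonal to $\mathcal R$. Thus $Y=(1-\Pi)\mathcal P_D\subset\mathcal R$ has dimension at most $N(D+1)$.

*Step 3: most $e_\zeta$ are far from $\mathcal R$.* For $\zeta\in\Omega$, the phase of $e_\zeta$ is a quadratic polynomial of size $O(\lambda)$ on $\mathbb B$. Truncating the exponential series shows that $e_\zeta$ is within $\|e_\zeta\|/8$ of $\mathcal P_D$, for some $D=O(\lambda)$. So $(1-\Pi)e_\zeta$ is within the same distance of $Y$. With $\Pi_Y$ the orthogonal projection onto $Y$, it follows that
$$\|\Pi e_\zeta\|^2\ge\tfrac12|\mathbb B|-\|\Pi_Ye_\zeta\|^2 .$$
The shear $(v,u)\mapsto(v,u-|v|^2)$ preserves measure. Applying Plancherel's theorem to an orthonormal basis of $Y$ therefore gives
$$\int_{\mathbb R^d}\|\Pi_Ye_\zeta\|^2\,d\zeta=(2\pi)^d\dim Y\lesssim N\lambda .$$
The integral in (2.1) is thus at least $c\lambda^{n+1}-CN\lambda$. Taking $\lambda$ to be a large constant times $N^{1/n}$ gives $I\gtrsim1/\lambda$. ∎

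**Proof of the lower bound in Theorem 3.** Take the target $B\mathbf 1_K$, where $K=\{y\ge\frac12+b|x|^2\}$ and $b$ is small. Apply Lemma 2.2 with
$$\Lambda(x)=\big(x,\ \tfrac12+b(|x|^2-h^2/2)\big),\qquad\ell=2\lfloor L/2\rfloor .$$
This is legitimate because $h$ does not depend on $\Lambda$. We have $h\gtrsim W^{-\ell/2}$.

At a good centre $c$, use the affine coordinates
$$x=c+hv,\qquad y=\tfrac12+b(|c|^2+2h\,c\cdot v+h^2u).$$
Their Jacobian is $bh^{n+2}$, and $K$ becomes $\{u\ge|v|^2\}$. The convex hull in the lemma becomes the fixed pyramid $\Delta$ with vertices $(0,-\frac12)$ and $(\pm e_i,\frac12)$, which has $0$ in its interior. There are $\gtrsim h^{-n}$ good pyramids. They lie in $Q$ and have disjoint interiors.

If $L$ is even, the network is affine on each good pyramid. Since $\chi$ has positive distance from the affine functions in $L^2(\Delta)$, the squared error is $\gtrsim h^2\gtrsim W^{-L}$.

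If $L$ is odd, the network is a sum of at most $W+1$ ridge functions on each good pyramid. By Lemma 2.3, the squared error is $\gtrsim h^2W^{-1/n}\gtrsim W^{-a_L}$.

Proposition 2.1 supplies the other term of the minimum. ∎

## 3. Smooth functions with few weights

Put $k=\lceil L/2\rceil$. We use depth $2k-1$. The plan is to expand $f$ exactly into ridge networks of all sizes and then select terms at random without bias. The errors from different directions then cancel.

### 3.1 One variable

**Lemma 3.1.** Let $\varphi\in C^\infty(\mathbb R)$ vanish outside $[0,1]$, with $\|\varphi\|_{C^{2k}}\le1$. For every integer $K\ge1$ there is a network $\Phi_K$ of depth $2k-1$ and size $O(K)$ that vanishes outside $[0,1]$ and satisfies $\|\varphi-\Phi_K\|_\infty\lesssim K^{-2k}$. Its weights are polynomially bounded in $K$.

*Proof.* Let $\varphi_1$ be the piecewise linear interpolant of $\varphi$ at the points $i/K$. It settles the case $k=1$.

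Let $k\ge2$. By induction, using a cutoff and rescaling, any fixed univariate polynomial can be approximated on a fixed interval to accuracy $O(K^{-2k+2})$ with depth $2k-3$ and size $O(K)$. Every polynomial is a linear combination of powers of linear forms. So the same holds for
$$q_\nu(c,t)=c\,(t^\nu-t)\quad\text{on }[-1,1]\times[0,1].$$
Subtract a constant so that the approximant vanishes at $(0,0)$.

On $[i/K,(i+1)/K]$, Taylor's formula gives
$$\varphi(x)=\varphi_1(x)+K^{-2}\sum_{\nu=2}^{2k-1}q_\nu(c_{i\nu},Kx-i)+O(K^{-2k}),\qquad|c_{i\nu}|\le1 .$$
On the first and last intervals $\varphi=O(K^{-2k})$, so the sum can be omitted there.

Split the remaining intervals by the parity of $i$. For each $\nu$ and each parity, define a continuous piecewise linear path $x\mapsto(c(x),t(x))$ as follows. On the intervals of that parity it equals $(c_{i\nu},Kx-i)$. Outside $[0,1]$ it equals $(0,0)$. In the gaps it travels within
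$$\{t=1\}\cup\{c=0\}\cup\{t=0\},$$
where $q_\nu=0$. This needs $O(K)$ knots and slopes $O(K)$.

Level 1 computes these paths and $\varphi_1$. Level 2 stores the paths. The next $2k-3$ levels apply the approximants of the $q_\nu$. The total error is $O(K^{-2}K^{-2k+2})$. ∎

Taking differences of the networks $\Phi_{2^l}$ gives
$$\varphi=\sum_{l\ge0}\psi_l,\qquad\|\psi_l\|_\infty\lesssim2^{-2kl},\tag{3.1}$$
where $\psi_l$ has depth $2k-1$ and size $O(2^l)$, and vanishes outside $[0,1]$.

### 3.2 One frequency block

Let $F$ be a real $2\pi$-periodic trigonometric polynomial whose frequencies satisfy $m\le|\omega_1|=|\omega|_\infty<2m$. Norms of periodic functions are taken over a period. For $j\in\mathbb Z^{d-1}$ put
$$\theta_j=(1,j/(2m)),\qquad w_j=1+|j|/m .$$

**Lemma 3.2.** On $Q$,
$$F(x)=\sum_j\ \sum_{|i|\le Cmw_j}a_{ji}\,\varphi_{ji}(m\theta_j\cdot x-i/2),$$
where the $\varphi_{ji}$ are as in Lemma 3.1, $a_{ji}\ge0$, and for every $A>0$,
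$$\sum_{j,i}w_j^Aa_{ji}^2\lesssim_A m\|F\|_2^2.\tag{3.2}$$

*Proof.* Write $F=\sum_\tau e^{i\tau x_1}F_\tau(x')$. Fix a smooth cutoff $\eta$ supported in $(-\pi,\pi)^{d-1}$ and equal to $1$ on $[0,1]^{d-1}$. Expand $\eta F_\tau$ in a Fourier series on the centred cube of side $4\pi m/|\tau|\in(2\pi,4\pi]$:
$$\eta F_\tau(x')=\sum_jc_{\tau j}\,e^{i\tau j\cdot x'/(2m)}.$$
Since $\|\partial^\alpha(\eta F_\tau)\|_2\lesssim m^{|\alpha|}\|F_\tau\|_2$, Parseval's identity gives $\sum_jw_j^A|c_{\tau j}|^2\lesssim_A\|F_\tau\|_2^2$. With $g_j(t)=\operatorname{Re}\sum_\tau c_{\tau j}e^{i\tau t}$, we obtain
$$F(x)=\sum_jg_j(\theta_j\cdot x)\ \text{ on }Q,\qquad\sum_jw_j^A\|g_j\|_2^2\lesssim_A\|F\|_2^2 .$$

Choose a smooth $\rho$ supported in $[0,1]$ with $\sum_i\rho(s-i/2)=1$. Put $a_{ji}\varphi_{ji}(s)=\rho(s)\,g_j((s+i/2)/m)$, where $a_{ji}$ is the $C^{2k}$ norm of the right side. Only indices $|i|\le Cmw_j$ matter on $Q$. By the one-dimensional Sobolev inequality,
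$$a_{ji}^2\lesssim\sum_{\nu\le2k+1}m^{1-2\nu}\int_{i/(2m)}^{i/(2m)+1/m}|g_j^{(\nu)}|^2 .$$
These intervals have bounded overlap and cover $O(w_j)$ periods. Also $\|g_j^{(\nu)}\|_2\le(2m)^\nu\|g_j\|_2$. Hence $\sum_ia_{ji}^2\lesssim mw_j\|g_j\|_2^2$, which gives (3.2). ∎

Insert (3.1) to obtain an absolutely convergent expansion $F=\sum u_{jil}$ on $Q$. Each $u_{jil}$ is a network of size $O(2^l)$, with $|u_{jil}|\lesssim a_{ji}2^{-2kl}$. Given $\sigma>0$, put
$$s_j=\sigma m^{-(d-1)/2}w_j^{-d},\qquad\lambda_{jil}=\min(1,\ a_{ji}2^{-2kl}/s_j).$$
Select each term independently with probability $\lambda_{jil}$, and let $G$ be the sum of $u_{jil}/\lambda_{jil}$ over the selected terms. Let its *cost* be the sum of $w_j2^l$ over these terms. The cost bounds the size of $G$ up to a constant. Random selection of refinement levels is borrowed from unbiased multilevel Monte Carlo [RG].

**Lemma 3.3.** For every $x\in Q$ and $q\ge1$,
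$$\big(\mathbb E|G(x)-F(x)|^q\big)^{1/q}\lesssim q\sigma,\qquad\mathbb E\,\mathrm{cost}\lesssim m^d\big(\|F\|_2/\sigma\big)^{1/(2k)} .$$

*Proof.* The error $G(x)-F(x)$ is a sum of independent centred variables. Terms with $\lambda_{jil}=1$ contribute nothing. Each other term is $O(s_j)=O(\sigma)$ and has variance $O(s_j^2\lambda_{jil})$.

For each $j$, at most two indices $i$ contribute at $x$. For fixed $j,i$, the probabilities that are below $1$ sum to at most $2$. The total variance is therefore $O(\sum_js_j^2)=O(\sigma^2)$. Bernstein's inequality gives the moment bound.

For the cost, use $\sum_{l\ge0}2^l\min(1,z2^{-2kl})\lesssim z^{1/(2k)}$, valid for all $z\ge0$. It gives
$$\mathbb E\,\mathrm{cost}\lesssim\big(m^{(d-1)/2}/\sigma\big)^{1/(2k)}\sum_{j,i}w_j^{1+d/(2k)}a_{ji}^{1/(2k)} .$$
The weights $w_j^{-d-1}$ have total mass $O(m^d)$ over the pairs $(j,i)$. By Hölder's inequality with these weights and (3.2), the last sum is
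$$\lesssim(m^d)^{1-1/(4k)}\,(m\|F\|_2^2)^{1/(4k)} .$$
The powers of $m$ combine to $m^d$. ∎

### 3.3 Proof of the upper bound in Theorem 1

Extend $f$ to a $2\pi$-periodic function of comparable $C^\beta$ norm. Jackson's theorem gives real trigonometric polynomials $T_m$, of degree less than $m$ in each variable, with $\|f-T_m\|_\infty\lesssim m^{-\beta}$.

Given a small $\varepsilon$, choose a power of two $M\asymp\varepsilon^{-1/\beta}$. Apart from its constant term, $T_M$ is a sum of $d$ blocks for each power of two $m<M$, obtained by sorting frequencies by their first largest coordinate in absolute value. Up to a permutation of coordinates, each block is as in §3.2. Its $L^2$ norm is at most $\|T_M-T_m\|_2\lesssim m^{-\beta}$.

Put $\eta=|2kd-\beta|/2$ and apply Lemma 3.3 with $\sigma=\sigma_m$ as follows. The expected total cost is $O(\sum_mm^{d-\beta/(2k)}\sigma_m^{-1/(2k)})$.

| Case | $\sigma_m$ | Expected total cost |
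|---|---|---|
| $\beta<2kd$ | $\varepsilon(m/M)^\eta$ | $O(\varepsilon^{-d/\beta})$ |
| $\beta=2kd$ | $\varepsilon/\log M$ | $O(\varepsilon^{-1/(2k)}\log^2M)$ |
| $\beta>2kd$ | $\varepsilon m^{-\eta}$ | $O(\varepsilon^{-1/(2k)})$ |

In each case $\sum_m\sigma_m\lesssim\varepsilon$. Let $\Phi$ be the sum of the resulting networks and the constant term. By Minkowski's inequality, Fubini's theorem and Markov's inequality, some realization has at most three times the expected cost and satisfies
$$\|\Phi-T_M\|_{L^q(Q)}\lesssim q\varepsilon .$$
Taking $q=p$ proves the claim for $p<\infty$.

For every selected term, $w_j$ and $2^l$ are bounded by the cost, and $a_{ji}/\lambda_{jil}\le\max(a_{ji},2^{2kl}s_j)$. All weights are therefore polynomial in $1/\varepsilon$, and so is the Lipschitz constant of $\Phi-T_M$.

If $t=\|\Phi-T_M\|_{L^\infty(Q)}\ge\varepsilon$, it follows that $|\Phi-T_M|\ge t/2$ on a set of measure $\gtrsim\varepsilon^C$. Taking $q=\log(1/\varepsilon)$ gives $t\lesssim\varepsilon\log(1/\varepsilon)$. This settles $p=\infty$. ∎

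**Proof of Corollary 4.** Replace $2k$ by $r+1$. Replace Lemma 3.1 by quasi-interpolation with splines of degree $r$ on uniform knots. The $O(1)$ B-splines at either end have coefficients $O(K^{-r-1})$ and can be discarded. The rest of the proof needs only $\|f-T_m\|_p\lesssim m^{-s}$ and $p\ge2$.

The lower bound $(N\log N)^{-s/d}$ is known; see [MSX, §1]. On each line parallel to $e_1$, the network is a spline of degree $r$ with at most $N$ knots. Its $L^1$ distance from $x_1^{r+1}$ is therefore $\gtrsim N^{-r-1}$. ∎

## 4. Gates, digits and tables

From now on $N$ is a large power of two, and $\widetilde O$ hides powers of $\log N$. We ignore null sets. A set is *negligible* if its measure is $O(e^{-c\log^2N})$. Errors of size $N^{O(1)}$ on a negligible set do not affect our $L^p$ estimates, since $p<\infty$.

### 4.1 Gates

A *gate* of level $\ell$ computes $z\,\mathbf 1[\Phi>0]$, where $z$ and $\Phi$ are level-$(\ell-1)$ functions. ReLU units and thresholds are special cases.

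**Lemma 4.1.** For $p<\infty$, every network of gates is an $L^p(Q)$ limit of ReLU networks of the same depth, whose size and number of units are larger by at most a constant factor.

*Proof.* Replace each gate by
$$(H^2\Phi-H+z)_+-(H^2\Phi-H)_+ .$$
This expression is bounded in absolute value by $|z|$. For fixed $z$ and $\Phi$, it equals the gate for all large $H$. By induction on the level, the networks converge boundedly and pointwise as $H\to\infty$. ∎

We may therefore build networks from gates. We often use the following rule.

**Conjunction.** If $b_1,\dots,b_j$ are $\{0,1\}$-valued level-$(\ell-1)$ functions, then $b_1\cdots b_j\,z\,\mathbf 1[\Phi>0]$ is a single gate of level $\ell$. To see this, replace $\Phi$ by $\Phi-(1+\sup|\Phi|)\sum_i(1-b_i)$.

### 4.2 Digits

Braces denote fractional parts. With $O(N)$ thresholds at level 1, every step function of one coordinate $x_i$ on the grid of mesh $1/N$ is a level-1 function. In particular, so are the first $\log_2N$ binary digits of $x_i$, and hence $\{Nx_i\}$. Iterating gives two constructions.

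* **(D1)** With $O(N)$ units, the first $\ell\log_2N$ digits of $x_i$ and $\{N^\ell x_i\}$ are level-$\ell$ functions.
* **(D2)** If each remainder is stored before it is processed, then with size $O(N)$, the first $k\log_2N$ digits and $\{N^kx_i\}$ are level-$(2k-1)$ functions.

Let $m\le R\le N^{O(1)}$ be powers of two, and put $s=\{mx\}$ and $t=\{Rx\}$ coordinatewise. Then $s=a+(m/R)t$, where each $a_i\in[0,1]$ is a linear combination of the first $\log_2R$ digits of $x_i$. The binomial formula gives
$$s^\alpha=\sum_{\nu\le\alpha}(m/R)^{|\nu|}D_{\alpha\nu}(x)\,t^\nu,\qquad D_{\alpha\alpha}=1 .\tag{4.1}$$
Each $D_{\alpha\nu}$ is bounded. It is a combination, with bounded coefficients, of $\widetilde O(1)$ products of $O(1)$ digits.

### 4.3 Tables

A *table* is a function that is constant on the boxes of a grid. The next lemma lets one gate both read a table and multiply by it.

**Lemma 4.2.** Fix $A>0$. Divide $Q$ into an $m_1\times\dots\times m_d$ grid of equal boxes, where the $m_i$ are powers of two and $\prod m_i\le N$. Suppose we are given at most $N^A$ tables $T:Q\to[-1,1]$ on this grid. There is one first level of $\widetilde O(N)$ thresholds such that, off a negligible set, each $T$ satisfies
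$$\Big|T-\sum_{\nu=1}^{O(\log N)}w_\nu\,\mathbf 1[\Phi_\nu>0]\Big|\le N^{-A}$$
for some level-1 functions $\Phi_\nu$ and numbers $|w_\nu|\le N^{O(1)}$.

*Proof. Step 1: a random kernel.* Rescale the boxes to unit cubes with centres $c$, and assume that $m_1$ is largest. Choose a bounded, compactly supported function $\kappa$ that equals $1$ on $[-d-1,d+1]$ and has vanishing moments of orders $0,\dots,d-1$.

Let $\theta=(1,\xi)$, where the coordinates of $\xi$ are independent with a fixed smooth density supported in $[-1,1]$. Let $U$ be independent of $\xi$ and uniform on $[0,1]$. Define
$$V_c(x)=\kappa\big(\lfloor\theta\cdot x+U\rfloor-U-\theta\cdot c\big).$$
All the $V_c$ are combinations of the same $O(m_1)$ thresholds $\mathbf 1[\theta\cdot x+U>i]$. Since $\{\theta\cdot x+U\}$ is uniform and independent of $\theta$,
$$\mathbb EV_c(x)=\Psi(x-c),\qquad\Psi(z)=\mathbb E\,\kappa(\theta\cdot z-U).$$

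We have $\Psi(z)=1$ for $|z|_\infty\le\frac12$. We also have $|\Psi(z)|\lesssim(1+|z|)^{-d-1}$. Indeed, let $z=(z_1,z')$ be large. If $|z_1|>2d|z'|_\infty$, then $\Psi(z)=0$. Otherwise $\theta\cdot z-U$ has a density whose $d$th derivative is $O(|z|^{-d-1})$, and the vanishing moments give the bound.

Colour the boxes by their indices modulo a sufficiently large constant power of two. For $x$ in box $c_0$, the sum of $|\Psi(x-c)|$ over the other boxes of the same colour is then at most $1/4$.

Let $\overline V$ be the average of $\lceil(N/m_1)\log^4N\rceil$ independent copies of the vector $V=(V_c)_c$. It uses $\widetilde O(N)$ thresholds. For each $(c_2,\dots,c_d)$, only $O(1)$ entries $V_c(x)$ are nonzero, so $\|V(x)\|_{\ell^2}^2\lesssim N/m_1$.

Hoeffding's inequality in Hilbert space [Pi] says that an average of $P$ independent centred vectors of norm at most $\rho$ has norm above $t$ with probability at most $2e^{-Pt^2/(2\rho^2)}$. Hence, for fixed $x$,
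$$\|\overline V(x)-\mathbb EV(x)\|_{\ell^2}\le1/\log N\tag{4.2}$$
except with probability $O(e^{-c\log^2N})$.

*Step 2: random tables.* Let $b_c$ be uniform signs, independent of each other and of $\overline V$. For each colour form $\Phi=\sum_cb_c\overline V_c$, summing over that colour. Suppose $x$ lies in a box $c_0$ of that colour. Then $\sum_cb_c\Psi(x-c)$ is within $1/4$ of $b_{c_0}$. By (4.2) and the scalar Hoeffding inequality, $\Phi(x)$ has sign $b_{c_0}$ except with probability $O(e^{-c\log^2N})$.

The indicator of a colour is a product of step functions of single coordinates. By the conjunction rule, the table $\mathbf 1[b_c=1]$ is thus, at $x$, a sum of $O(1)$ indicators $\mathbf 1[\Phi'>0]$ with $\Phi'$ of level 1, with the same failure probability.

*Step 3: arbitrary tables.* Round $T$ to $-1+N^{-A}Z$, where $Z$ is an integer table with $0\le Z\le2N^A$. Let $X$ be a table of independent uniform integers in $[0,2^J)$, and put $X'=X+Z\bmod2^J$.

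Take $J$ to be a large constant multiple of $\log_2 N$. With probability at least $3/4$, no entry of any table wraps around, and then $Z=X'-X$.

Each binary digit of $X$, and each binary digit of $X'$, is by itself a uniformly random table. Apply Step 2 to all of them. By a union bound, Fubini's theorem and Markov's inequality, with probability at least $3/4$ all are represented correctly off a negligible set. Choose an outcome in both events. ∎

## 5. Proof of the upper bound in Theorem 2

It suffices to use $\widetilde O(N)$ gates when $N$ is a power of $2^d$. Put $M=N^{2/d}$ and $R=N^{L-1}$. First let $d\ge2$, so that $M\le N\le R$.

Let $P_m$ be the piecewise Taylor approximation of $f$ on the grid of mesh $1/m$. Then $\|f-P_m\|_\infty\lesssim m^{-\beta}$, so $P_M$ is accurate enough. Write $P_M$ as $P_1$ plus the differences $P_m-P_{m/2}$, over powers of two $2\le m\le M$. In the local coordinate $s=\{mx\}$, the summand at scale $m$ has coefficients $O(m^{-\beta})$ on each cell.

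By (4.1), $P_M$ is a sum of $\widetilde O(1)$ terms
$$\lambda\,T(x)\,D(x)\,t^\nu,\qquad|\lambda|\lesssim m^{-\beta}(m/R)^{|\nu|}.\tag{5.1}$$
Here $|T|\le1$ is a table of mesh $1/m$, and $D$ is a product of digits. By (D1), $t$ and these digits are level-$(L-1)$ functions. Below, tables are approximated to accuracy $N^{-A}$ with $A$ large.

**Terms with $|\nu|\le1$.** Group the $m^d$ cells into a grid of $\min(m^d,N)$ equal dyadic boxes. Each box has at most $N$ cells, since $m^d\le N^2$. Thus
$$T=\sum_J\mathbf 1_J\,T_J$$
with at most $N$ terms. Here $T_J$ is a table on the boxes, and $\mathbf 1_J$ says that $x$ lies in the $J$th cell of its box. The latter is a product of digits and their complements.

Apply Lemma 4.2 to all the $T_J$ at once. Since $t^\nu$ is $1$ or a coordinate of $t$, each product $\mathbf 1_J\,D\,t^\nu\,\mathbf 1[\Phi>0]$ is one gate of level $L$. So $\widetilde O(N)$ gates compute the term to accuracy $O(N^{-A})$ off a negligible set.

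**Terms with $|\nu|\ge2$.** Put $G=m^{d-1}$. If $G>N$, drop the term. Otherwise write
$$T=\sum_{J=1}^G\mathbf 1_J(x_2,\dots,x_d)\,T_J(x_1),$$
where $J$ now runs over columns of cells. Round each $T_J$ to $O(\log N)$ binary digits. These are $\{0,1\}$-valued level-1 functions, because $m\le N$.

Write $t^\nu$ as a combination of powers of linear forms and interpolate each piecewise linearly. This approximates $t^\nu$ to accuracy $O((G/N)^2)$ by a combination of $O(N/G)$ ReLUs of affine functions of $t$. By the conjunction rule, the resulting product needs $\widetilde O(G\cdot N/G)=\widetilde O(N)$ gates at level $L$.

Whether or not the term was dropped, the error apart from rounding is
$$\lesssim|\lambda|(G/N)^2\lesssim m^{2d-\beta}N^{-2L}.\tag{5.2}$$
For $\beta\ge2d$ this is at most $N^{-2L}$. For $\beta<2d$ it is at most
$$M^{2d-\beta}N^{-2L}=N^{4-2L}N^{-2\beta/d}\le N^{-2\beta/d}.$$
Summing the $\widetilde O(1)$ terms proves the theorem for $d\ge2$.

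**The case $d=1$.** As in [SYZ], two levels can produce $N^2$ pieces. Any function that is affine on each cell of mesh $N^{-2}$ has the form
$$\sum_{J=0}^{N-1}z_J(x)\,\mathbf 1[\{Nx\}>J/N],$$
where each $z_J$ is affine on the cells of mesh $1/N$. All the $z_J$ are combinations of the same $O(N)$ first-level gates $\mathbf 1[x>i/N]$ and $x\mathbf 1[x>i/N]$. This gives error $O(N^{-2\min(\beta,2)})$ for $L=2$.

For $L\ge3$ we again have $M\le R$, so (5.1) holds. The formula just given makes the binary digits of every table level-2 functions. The second construction then applies with $G=1$. It needs no interpolation when $|\nu|\le1$, and gives (5.2) otherwise. ∎

## 6. Proof of the upper bound in Theorem 3

It suffices to approximate $\mathbf 1_I\,g\mathbf 1_K$ for one cube $I$ of the fixed partition. The factor $\mathbf 1_I$ is a product of $O(1)$ first-level thresholds. Absorbing $\frac12$ into $\gamma$, we may take $K=\{y\ge\gamma(x)\}$.

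### 6.1 Even depth

Let $L=2k$ and $\alpha=\min(\beta/n,2k)$. Since $\beta'/d=\beta/(2n)$, Theorem 1 gives networks $\Gamma$ and $G$ of depth $2k-1$ and size $O(N)$ with
$$\|\gamma-\Gamma\|_1+\|g-G\|_2^2=\widetilde O(N^{-\alpha}).$$
There is no logarithm if $\beta<2kn$. The single gate $\mathbf 1_I\,G\,\mathbf 1[y>\Gamma(x)]$ has squared error at most a constant times this sum. This proves the even case.

### 6.2 A paraboloid with one layer

At odd depth, the last layer corrects for the curvature of the boundary. The next lemma combines Maurey's sampling argument with parabolic scaling, in the spirit of ridgelet approximation [Ca].

**Lemma 6.1.** Fix a quadratic form $q$ on $\mathbb R^n$ and a bounded set $V\subset\mathbb R^n$. Put
$$D_q(u,v)=\mathbf 1[u>q(v)]-\mathbf 1[u>0].$$
Let $0<\delta\le1$ and $N\ge\delta^{-n}$. There is a random linear combination $S$ of $2N$ thresholds $\mathbf 1[u-\xi\cdot v>b]$ such that
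$$\mathbb E\int_{\mathbb R}|S-D_q|^2(u,v)\,du\lesssim\delta\log^2(2/\delta)\qquad(v\in V).$$
Moreover, $\|S(\cdot,v)\|_{L^2(\mathbb R)}\lesssim N$ for every $v\in\mathbb R^n$.

*Proof.* An *atom* is a function $\pm|J|^{-1/2}\mathbf 1_J(u-\xi\cdot v)$, with $J$ a bounded interval. It uses two thresholds and has norm $1$ in $L^2(du)$ for every $v$.

Say that $F$ has *mass* at most $\mu$ if $F$ is $\mu$ times the expectation of a random atom. Masses are subadditive. Averaging $N$ independent samples approximates $F(\cdot,v)$ with expected squared error at most $\mu^2/N$.

*Every real $F\in C_c^\infty(\mathbb R\times\mathbb R^n)$ has finite mass.* Put $\rho=(1+|\xi|^2)^{1/2}$ and $\theta=(1,-\xi)/\rho$. Fourier inversion, with frequencies written as $\tau(1,-\xi)$ and $\tau$ then rescaled by $\rho$, gives
$$F(u,v)=\int_{\mathbb R^n}\rho^{-n-1}h_\theta\Big(\frac{u-\xi\cdot v}\rho\Big)d\xi,\qquad h_\theta(s)=(2\pi)^{-d}\int_{\mathbb R}\widehat F(\tau\theta)|\tau|^ne^{i\tau s}\,d\tau .$$
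The function $h_\theta$ is real and vanishes at infinity. Two integrations by parts give $|h_\theta'(s)|\lesssim(1+|s|)^{-2}$, uniformly in $\theta$. Also
$$h_\theta=-\int_0^\infty h_\theta'(r)\mathbf 1_{(0,r)}\,dr+\int_{-\infty}^0h_\theta'(r)\mathbf 1_{(r,0)}\,dr .$$
Hence $h_\theta((u-\xi\cdot v)/\rho)$ has mass at most $\rho^{1/2}\int|h_\theta'(r)||r|^{1/2}dr\lesssim\rho^{1/2}$. Since $\int\rho^{-n-1/2}d\xi<\infty$, the claim follows.

Now let $H$ be a smooth step, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\psi(s)=H(2s)-H(s)$ and choose $j_0\ge0$ with $2^{j_0}\asymp1/\delta$. Up to squared $L^2(du)$ error $O(\delta)$, the function $D_q$ equals $H(2^{j_0}(u-q(v)))-H(2^{j_0}u)$, which is
$$\big[H(u-q(v))-H(u)\big]+\sum_{0\le j<j_0}\big[\psi(2^j(u-q(v)))-\psi(2^ju)\big].$$
After multiplication by a cutoff in $v$ that equals $1$ on $V$, the first bracket has finite mass. The term $\psi(2^ju)$ has mass $O(2^{-j/2})$.

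For $\lambda=2^j$, split $\psi(\lambda(u-q(v)))$ by a smooth partition of unity $\eta(\lambda^{1/2}(v-v_0))$, with $v_0\in\lambda^{-1/2}\mathbb Z^n$. Keep the $O(\lambda^{n/2})$ pieces that meet $V$. In the coordinates
$$v'=\lambda^{1/2}(v-v_0),\qquad u'=\lambda\big(u-q(v_0)-\nabla q(v_0)\cdot(v-v_0)\big),$$
each piece is the same function $\psi(u'-q(v'))\eta(v')\in C_c^\infty$. An atom in $(u',v')$ is $\lambda^{-1/2}$ times an atom in $(u,v)$. These pieces therefore have total mass $O(\lambda^{(n-1)/2})$.

Altogether $\mu\lesssim\delta^{-(n-1)/2}\log(2/\delta)$. Thus $\mu^2/N\lesssim\delta\log^2(2/\delta)$ and $\mu\lesssim N$. ∎

### 6.3 Odd depth

Let $L=2k+1\ge3$. If $\beta\le2kn$, §6.1 suffices. The classes decrease with $\beta$, up to a change of $B$, so we may assume
$$2kn<\beta\le2kn+1 .$$
Then $\beta>2$ and $g$ is Lipschitz. Extend $g$ to a bounded Lipschitz function on $\mathbb R^d$. For a power of two $m$, put
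$$N=m^n,\qquad R=N^k,\qquad\delta=R^2m^{-\beta}\in[1/m,1).$$
We construct a network of size $\widetilde O(N)$ with squared error $\widetilde O(\delta/R^2)=\widetilde O(N^{-\beta/n})$.

*Step 1: the first $2k$ levels map the boundary onto finitely many paraboloids.* On the grid of mesh $1/m$, Taylor's formula gives
$$\gamma=\sum_{|\alpha|<\beta}m^{-|\alpha|}T_\alpha(x)\,s^\alpha+O(m^{-\beta})$$
with bounded tables $T_\alpha$. Insert (4.1), and let $\Gamma$ be the sum of the terms with $|\nu|\le1$. The terms with $|\nu|=|\alpha|=2$ sum to $R^{-2}t^{\mathsf T}H(x)t$, where $H$ is a bounded table of symmetric matrices. All other terms are $O(R^{-2}/m)$. Hence
$$R^2(\gamma-\Gamma)=t^{\mathsf T}H(x)t+O(\delta).$$
By the spectral theorem, $t^{\mathsf T}H(x)t=q_x(A(x)t)$. Here $A$ is a bounded table of matrices, and $q_x$ is constant on cells and is one of the $2^n$ forms $\sum_i\pm v_i^2$.

Apply Lemma 4.2, in dimension $n$ and with accuracy $N^{-2k-1}$, to the tables in $\Gamma$ and $A$. Use (D2) for the digits and for $t$. Every resulting summand of $\Gamma$ or of $At$ is a product of an indicator $\mathbf 1[\Phi>0]$, some digits, and either $1$ or $t_i$. It is therefore one gate of level $2k$, with $\widetilde O(N)$ incoming edges.

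There are only $\widetilde O(1)$ such gates. We obtain functions
$$u=R^2(y-\widetilde\Gamma(x)),\qquad v=v(x),$$
each an affine combination of $y$ and $\widetilde O(1)$ units. For $x$ outside a negligible set, they satisfy
$$|v|\lesssim1,\qquad R^2(y-\gamma(x))=u-q_x(v)+O(\delta).\tag{6.1}$$

*Step 2: decomposition of the target.* Let $\widehat g$ be the table with value $g(c,\gamma(c))$ on the cell with corner $c$. Then
$$g\mathbf 1_K=g\,\mathbf 1[u>0]+\widehat g(x)\,D_{q_x}(u,v)+e,\tag{6.2}$$
where
$$e=(g-\widehat g)\big(\mathbf 1_K-\mathbf 1[u>0]\big)+\widehat g\,\big(\mathbf 1_K-\mathbf 1[u>q_x(v)]\big).$$
Fix $x$ satisfying (6.1). The first part of $e$ is supported where $|u|\lesssim1$, and is $O(1/m)$ there. The second is bounded and is supported on a $u$-interval of length $O(\delta)$. Since $dy=du/R^2$, we get $\|e\|_2^2\lesssim\delta/R^2$.

*Step 3: the last level.* We have $\beta'/d=\beta/(2n)<2k$. So Theorem 1 gives a network $G$ of depth $2k-1$ and size $O(N)$ with $\|g-G\|_2^2\lesssim N^{-\beta/n}$. The gate $\mathbf 1_I\,G\,\mathbf 1[u>0]$ handles the first term of (6.2).

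Write the second term as $\sum_q\widehat g_q(x)D_q(u,v)$, where $\widehat g_q=\widehat g\,\mathbf 1[q_x=q]$ is a table. Approximate each $\widehat g_q$ by Lemma 4.2, and compute its $O(\log N)$ indicators as units of level $2\le2k$.

Since $N\ge\delta^{-n}$, we can replace each $D_q$ by the function $S_q$ of Lemma 6.1. Integrate that lemma's estimate over $x$, with $v=v(x)$ and $dy=du/R^2$. Some realization then has total squared error $\widetilde O(\delta/R^2)$. The last assertion of the lemma controls the contribution of the negligible set of $x$.

By the conjunction rule, the product of $\mathbf 1_I$, one table indicator and one threshold of $S_q$ is a single gate of level $2k+1$. There are $\widetilde O(N)$ such gates. Each has only $\widetilde O(1)$ incoming edges, by Step 1. The total size is $\widetilde O(N)$, and Lemma 4.1 completes the proof. ∎

## 7. Remaining questions

We have not determined the sharp logarithmic factors, the case $p=\infty$ of Theorem 2, or the exponents for $\mathcal E^\beta_d$ with one hidden layer or in terms of neurons. The size of the weights is not tracked in the upper bounds of Theorems 2 and 3.
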